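# Proper families, forcing axioms, and strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engström built models of arithmetic with a prescribed standard system by forcing with the infinite members of a Scott set. Gitman developed the method and showed that, under the proper forcing axiom PFA, every proper or piecewise proper family of reals is a standard system. She asked whether there are nontrivial families of cardinality $\aleph_2$ to which this applies.

We prove that if $\mathfrak p=\mathfrak c$, and so in particular under PFA, there is a proper family of cardinality $\mathfrak c$ other than $\mathscr P(\omega)$. In the other direction, PFA implies that forcing with any arithmetically closed family of cardinality $\aleph_1$ collapses $\aleph_1$. Hence under PFA no family of cardinality $\aleph_2$ is piecewise proper.

Finally we prove, in ZFC, that a Scott set is strategically $\omega$-closed only if it is countably closed. This answers another question of Gitman.

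## Introduction

The standard system of a nonstandard model of Peano arithmetic is a Scott set. Scott [Sco62] proved the converse for countable Scott sets, and Knight and Nadel [KN82] for those of cardinality $\aleph_1$. To reach larger ones Engström [Eng04, Chapter 4], building on a construction of Kanovei [Kan96], treated an arithmetically closed family $\mathscr X$ as a notion of forcing. His key observation was that densely many conditions decide a whole coded sequence of questions, and that the sequence of answers then belongs to $\mathscr X$. A sufficiently generic ultrapower therefore codes no new sets.

Engström used Martin's axiom and the countable chain condition. Gitman and Hamkins then found that this condition holds only for countable families; see [Eng08]. Gitman [Git08] replaced it by properness, and Martin's axiom by PFA. Her theorem also covers *piecewise proper* families, that is, unions of chains of proper families of cardinality at most $\aleph_1$.

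Examples have been scarce. Countable arithmetically closed families are proper, and so is $\mathscr P(\omega)$. Enayat [Ena08] constructed an improper family of cardinality $\aleph_1$, and Enayat and Shelah [ES11] a Borel one. The best positive results we know of are in [Git09], where proper families of cardinality $\aleph_1$ and piecewise proper families of cardinality $\aleph_2$ are added by forcing. The following questions were left open in [Git08, Git09].

1. Does ZFC, or ZFC + PFA, prove that there is an uncountable proper family other than $\mathscr P(\omega)$?
2. Is it consistent that there is such a family of cardinality $\aleph_2$?
3. Does PFA give a piecewise proper family of cardinality $\aleph_2$?
4. Can a Scott set be strategically $\omega$-closed without being countably closed?

We answer the first question positively for ZFC + PFA, the second positively, and the last two negatively. Whether ZFC alone suffices in the first remains open.

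### First section, background

We fix notation and put Engström's deciding conditions in the form in which we use them. Nothing here is essentially new.

### Second section, large proper families

This is the main section. We add $\mathfrak c$ reals to a countable transitive model $M$, in such a way that any finitely many of them lie in a generic extension of $M$. Each real diagonalises a generic filter over countably many earlier ones.

Iteration along a partial order goes back to Hechler [Hec74]. Our iterands are versions of Laver forcing along an ultrafilter, and we exploit its well-known good behaviour when the ultrafilter is extended; compare [She04]. The new point, to our knowledge, is a way of combining the iterands that allows indices to be dropped even from the middle of the iteration.

### Third section, small families

Under PFA we show that every arithmetically closed family of cardinality $\aleph_1$ collapses $\aleph_1$, as Enayat's example does. The proof combines deciding conditions with Todorčević's method of side conditions [Tod89].

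### Fourth section, strategic closure

A deciding condition can be made to decide any prescribed member of the family. We use this to pass information back and forth between two plays of a game. Groszek and Slaman [GS98] use a related alternation between branches of a perfect tree.

## 1 Background

### 1.1 Notation and preliminaries

Subsets of $\omega$ are identified with members of $2^\omega$ and called reals. A *Turing ideal* is a nonempty set of reals closed under $\oplus$ and downwards under $\le_T$. It is *arithmetically closed* if it is also closed under the jump. Every Scott set is a Turing ideal, and every arithmetically closed family is a Scott set.

For a Turing ideal $\mathscr X$, let $\mathbb P_{\mathscr X}$ be the set of its infinite members, ordered by almost inclusion $\subseteq^*$. Two conditions are compatible iff their intersection is infinite. A *pseudo-intersection* of a collection of sets is an infinite set almost included in each of them.

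**Definition 1.1.** An arithmetically closed family $\mathscr X$ is *proper* if $\mathbb P_{\mathscr X}$ is a proper forcing. It is *totally proper* if the following holds for large regular $\theta$ and club many countable $N\prec H(\theta)$. For every $A\in\mathbb P_{\mathscr X}\cap N$ there is $B\subseteq^*A$ in $\mathbb P_{\mathscr X}$ which lies below a member of $D\cap N$ for each dense $D\in N$.

Totally proper families are clearly proper.

By Bell's theorem [Bel81], $\mathfrak p=\mathfrak c$ is equivalent to the following statement: in a $\sigma$-centred forcing, given a condition and fewer than $\mathfrak c$ dense sets, some filter contains the condition and meets them all. PFA is the corresponding statement for proper forcings and $\aleph_1$ dense sets. It implies $\mathfrak p=\mathfrak c=\aleph_2$. For this, and for general facts about forcing, see [Jec03].

### 1.2 Deciding conditions

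Fix a recursive enumeration $s_0,s_1,\dots$ of $2^{<\omega}$ without repetitions. Given an infinite set $A=\{a_0<a_1<\cdots\}$, we think of $s_j$ as a label on $a_j$. For reals $x$ and $C$ put
$$A[x]=\{a_j \mid s_j\subset x\},$$
$$K(A,C)=\{x\in2^\omega\mid \text{for every $m$, infinitely many $a_j\in C$ have } s_j\supseteq x{\restriction}m\}.$$

**Lemma 1.2.**

1. $K(A,C)$ is closed and monotone in $C$. It is empty iff $A\cap C$ is finite, and otherwise it has a point arithmetic in $A\oplus C$.
2. If $x\notin K(A,C)$ then $A[x]\cap C$ is finite.
3. If $B\subseteq^*A[x]$ is infinite then $K(A,B)=\{x\}$ and $x\le_TA\oplus B$.
4. If $x\in K(A,C)$ then there is an infinite $C'\subseteq A\cap C$, recursive in $A\oplus C\oplus x$, with $K(A,C')=\{x\}$.

*Proof.* The strings extended by infinitely many labels of elements of $A\cap C$ form a tree without dead ends. This tree is arithmetic in $A\oplus C$, and $K(A,C)$ is its set of branches. Taking the leftmost branch gives (1). Statement (2) is immediate.

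In (3), all but finitely many elements of $B$ are labelled by initial segments of $x$, and these have unbounded length. For (4), choose $j_0<j_1<\cdots$ with $a_{j_m}\in C$ and $s_{j_m}\supseteq x{\restriction}m$. ∎

For $A\in\mathbb P_{\mathscr X}$ let
$$D_A=\{C\in\mathbb P_{\mathscr X}\mid K(A,C)\text{ has at most one point}\}.$$
These are our versions of the dense sets $D_f$ of [Eng04, Chapter 4].

**Lemma 1.3.** *Let $\mathscr X$ be arithmetically closed and $A\in\mathbb P_{\mathscr X}$. Then $D_A$ is dense. If a countable subset of $D_A$ is predense below $B\in\mathbb P_{\mathscr X}$, then $K(A,B)\cap\mathscr X$ is countable.*

*Proof.* Density follows from (1) and (4) of Lemma 1.2. Let $x\in K(A,B)\cap\mathscr X$, and take $C'\subseteq A\cap B$ in $\mathbb P_{\mathscr X}$ with $K(A,C')=\{x\}$. Some $C$ in the countable predense set has infinite intersection with $C'$. Then $K(A,C\cap C')$ is nonempty, so it equals $\{x\}$. Thus $x$ is the only point of $K(A,C)$. ∎

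## 2 Large proper families

By a *ground model* we mean a countable transitive model of a finite fragment of ZFC large enough for the forcing arguments below. Every countable set of reals is included in one. The aim of this section is the following.

**Theorem 2.1.** *Assume $\mathfrak p=\mathfrak c$. Let $M$ be a ground model and $R$ a set of fewer than $\mathfrak c$ reals, none of them in $M$. Then there is a totally proper family $\mathscr X$ of cardinality $\mathfrak c$ such that $\mathscr P(\omega)\cap M\subseteq\mathscr X$ and $\mathscr X\cap R=\emptyset$.*

We first develop the finite pieces of the construction. The next two subsections will afterwards be applied inside $M$. All ultrafilters are nonprincipal ultrafilters on $\omega$.

### 2.1 Forcing with a space

To force with a topological space $W$ is to force with its nonempty open sets, ordered by inclusion. We write $[\![\varphi]\!]$ for the largest open set forcing $\varphi$. If a generic filter contains the union of a ground model family of open sets, then it contains a member of the family.

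Call $\rho:W'\to W$ a *projection* if it is continuous, open and onto. A generic filter $G'$ for $W'$ then *induces* the filter $G=\{O\mid\rho^{-1}O\in G'\}$, which is generic for $W$ because $\rho$ is open.

If $\varphi$ is a statement about the extension by $G$, then its value computed in $W'$ is $\rho^{-1}[\![\varphi]\!]$. Indeed, this preimage forces $\varphi$. Conversely, if $O'$ forces $\varphi$ then so does $\rho[O']$, since the preimage of any nonempty open subset of $\rho[O']$ meets $O'$.

For $S\subseteq W\times\omega$ let $S_n=\{v\mid(v,n)\in S\}$, and let $\dot S$ name the set of those $n$ for which the interior of $S_n$ is in $G$. Every real of the extension has such a name with all $S_n$ open. Given a name $\dot U$ for an ultrafilter, put
$$\|S\|=[\![\dot S\in\dot U]\!].$$
For $O$ open and $m\in\omega$ we have
$$\|S\cap S'\|=\|S\|\cap\|S'\|,\qquad\|\emptyset\|=\emptyset,\qquad O\subseteq\|O\times(\omega\setminus m)\|.\tag{2.1}$$
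In particular $\|\cdot\|$ is monotone.

Suppose that $\rho:W'\to W$ is a projection and that $\dot U'$ is a $W'$-name for an ultrafilter extending $\dot U$. Write $\|\cdot\|'$ for its operator, and $\rho^{-1}S$ for $\{(v,n)\mid(\rho v,n)\in S\}$. Then
$$\|\rho^{-1}S\|'=\rho^{-1}\|S\|.\tag{2.2}$$
To see this, note that $\rho^{-1}$ commutes with interiors, so $S$ and $\rho^{-1}S$ name the same real. That real lies in the smaller extension, so it belongs to $U'$ iff it belongs to $U$.

### 2.2 Diagrams

For a strict partial order $(F,\lhd)$ and $k\in F$, let $F_k=\{i\in F\mid i\lhd k\}$. A subset of $F$ is *initial* if it is closed downwards.

**Definition 2.2.** Diagrams $F$ and their spaces $W_F$ are defined by recursion on $|F|$. A *diagram* is a finite strict partial order $F$ together with names $\dot U_k$, for $k\in F$. We require that each $F_k$, with the inherited names, is a diagram, and that $\dot U_k$ is a $W_{F_k}$-name for an ultrafilter. Its operator is written $\|\cdot\|_k$.

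The points of $W_F$ are the functions $w:F\to\omega^{<\omega}$. For $k\in F$, $v\in W_{F_k}$ and $n\in\omega$, let $w(k,v,n)$ be the point which agrees with $v$ on $F_k$, has the value $w_k{}^\frown n$ at $k$, and agrees with $w$ elsewhere. For $T\subseteq W_F$ put
$$T^{w,k}=\{(v,n)\mid w(k,v,n)\in T\}.$$
The set $T$ is *open* if
$$w{\restriction}F_k\in\|T^{w,k}\|_k\qquad\text{for all }w\in T\text{ and }k\in F.$$

By (2.1) this is a topology. The space $W_\emptyset$ has one point, and for $|F|=1$ we get Laver forcing along an ultrafilter.

Any initial $I\subseteq F$ is a diagram. For $w\in W_F$ let $\sigma_w:W_I\to W_F$ extend its argument by $w{\restriction}(F\setminus I)$. This *slice map* is continuous, since $(\sigma_w^{-1}T)^{u,k}=T^{\sigma_w(u),k}$ for $k\in I$.

We now define when a diagram $E$ is a *subdiagram* of $F$, written $E\le F$. It means that $E$ is a subset of $F$ with the induced order, and that for each $k\in E$:

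- $E_k\le F_k$, and
- $W_{F_k}$ forces that the ultrafilter of $F$ at $k$ extends the ultrafilter of $E$ at $k$.

The definition is made by recursion on $|F|$ together with the next proposition, whose case $E_k\le F_k$ gives a meaning to the second clause. Initial subsets are subdiagrams. If $E\le F$ and $I$ is initial in $F$, then $E\cap I\le I$.

**Proposition 2.3.** *If $E\le F$ then the restriction map $\rho:W_F\to W_E$ is a projection.*

*Proof.* The map is clearly onto. By induction, the restriction $\rho_k:W_{F_k}\to W_{E\cap F_k}$ is a projection for every $k\in F$. Let $w\in W_F$ and $u=\rho w$. For $k\in E$ we have
$$\rho\bigl(w(k,v,n)\bigr)=u(k,\rho_kv,n).\tag{2.3}$$

For continuity, let $T\subseteq W_E$ be open and suppose $u\in T$. If $k\in E$, then $(\rho^{-1}T)^{w,k}=\rho_k^{-1}(T^{u,k})$ by (2.3). By (2.2),
$$w{\restriction}F_k\in\rho_k^{-1}\|T^{u,k}\|_k=\|(\rho^{-1}T)^{w,k}\|_k .$$
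If $k\notin E$, then $\rho(w(k,v,n))=\sigma_u(\rho_kv)$, where $\sigma_u$ is the slice map for the initial subset $E\cap F_k$ of $E$. So $(\rho^{-1}T)^{w,k}=O\times\omega$ for an open set $O$ containing $w{\restriction}F_k$, and (2.1) applies. Thus $\rho^{-1}T$ is open.

For openness, let $T\subseteq W_F$ be open, $w\in T$ and $k\in E$. By (2.3), $T^{w,k}\subseteq\rho_k^{-1}(\rho[T]^{u,k})$. Monotonicity and (2.2) give
$$w{\restriction}F_k\in\|T^{w,k}\|_k\subseteq\rho_k^{-1}\|\rho[T]^{u,k}\|_k .$$
Hence $u{\restriction}E_k\in\|\rho[T]^{u,k}\|_k$, and $\rho[T]$ is open. ∎

**Lemma 2.4.** *Let $G$ be generic for $W_F$ and let $k\in F$. There is a unique $b\in\omega^\omega$ such that $\{w\mid w_k\supseteq b{\restriction}j\}\in G$ for all $j$. Its range $B_k$ is a pseudo-intersection of the ultrafilter $U_k$ named by $\dot U_k$.*

*Proof.* By Proposition 2.3 we may assume that $F=F_k\cup\{k\}$. Write the points as pairs $(u,t)\in W_{F_k}\times\omega^{<\omega}$, and let $T_t=\{u\mid(u,t)\in T\}$. Then $T$ is open iff each $T_t$ is open and
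$$T_t\subseteq\|\{(v,n)\mid v\in T_{t^\frown n}\}\|_k .$$
In particular the sets $[s]=\{(u,t)\mid t\supseteq s\}$ are open. Since $\|\emptyset\|_k=\emptyset$, every nonempty open set contains points with arbitrarily long $t$. This gives $b$.

Let $A\in U_k$ be named by $S$, with all $S_n$ open. For $s\in\omega^{<\omega}$ put
$$T(s)=\{(u,t)\mid t\supseteq s,\ u\in\|S\|_k,\text{ and }u\in S_{t(j)}\text{ whenever }|s|\le j<|t|\}.$$
For $t\supseteq s$ the section $O=T(s)_t$ is open, and $\{(v,n)\mid v\in T(s)_{t^\frown n}\}=S\cap(O\times\omega)$. By (2.1), $T(s)$ is open.

The union of the sets $T(s)$ is the preimage of $\|S\|_k$, which is in $G$. So some $T(s)$ is in $G$. For $j\ge|s|$ the set $T(s)\cap[b{\restriction}(j+1)]$ is included in the preimage of $S_{b(j)}$, whence $b(j)\in A$. Taking $A$ cofinite shows that $B_k$ is infinite. ∎

### 2.3 The construction

Fix $M$ and $R$ as in Theorem 2.1. From now on all diagrams, open sets and names are those of $M$. A diagram on a finite set of ordinals is regarded as an element of $M$ by numbering the set in increasing order.

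**Definition 2.5.** A *system* of length $\alpha$ has a strict partial order $\lhd$ on $\alpha$, included in the usual order, such that each $J_k=\{i\mid i\lhd k\}$ is countable. For each $k<\alpha$ it has a collection $\mathscr L_k$ of finite subsets of $J_k$, and a name $\dot U_k^E$ for each $E\in\mathscr L_k$.

A finite $F\subseteq\alpha$ is *good* if $F\cap J_k\in\mathscr L_k$ for all $k\in F$. The system also has a filter $G_F$ for each good $F$. We require the following.

1. Each good $F$, with the names $\dot U_k^{F\cap J_k}$, is a diagram. If $E\subseteq F$ are good then $E\le F$.
2. Every finite subset of $\alpha$ is included in a good set.
3. $G_F$ is $M$-generic for $W_F$. If $E\subseteq F$ are good then $G_F$ induces $G_E$.
4. $M[G_F]\cap R=\emptyset$.

The intersection of a good set with an initial set is good. By (2) and (3), the set $B_k$ of Lemma 2.4 does not depend on the good $F\ni k$ from which it is computed.

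For a countable initial $J\subseteq\alpha$, let $\mathbb A_J$ consist of all pairs $(E,\dot U)$, where $E\subseteq J$ is good and $\dot U$ is a $W_E$-name for an ultrafilter. Put $(E',\dot U')\le(E,\dot U)$ if $E\subseteq E'$ and $W_{E'}$ forces $\dot U\subseteq\dot U'$. This is a countable notion of forcing, and it does not change when the system is lengthened.

**Proposition 2.6.** *Assume $\mathfrak p=\mathfrak c$. Suppose we are given a system of length $\alpha<\mathfrak c$, a countable initial $J\subseteq\alpha$, a condition $a\in\mathbb A_J$, and countably many dense subsets of $\mathbb A_J$. Then there are a filter $H\subseteq\mathbb A_J$ containing $a$ and meeting these sets, and an extension of the system to length $\alpha+1$ with $J_\alpha=J$, such that $B_\alpha$ is a pseudo-intersection of $\dot U^{G_E}$ for all $(E,\dot U)\in H$.*

*Proof.* We first choose the ultrafilters, and then the generic filters.

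*The ultrafilters.* For finite $e\subseteq\alpha$, consider the set of those $(E,\dot U)\in\mathbb A_J$ such that $E=F\cap J$ for some good $F\supseteq e$. This set is dense. Indeed, given $(E,\dot U)$, take a good $F\supseteq e\cup E$ and a $W_{F\cap J}$-name for an ultrafilter extending $\dot U$. There are fewer than $\mathfrak c$ such sets. Let $H\ni a$ be a filter meeting all of them and the given dense sets.

Put $J_\alpha=J$, and let $\mathscr L_\alpha$ be the set of first coordinates of members of $H$. For $E\in\mathscr L_\alpha$ choose $\dot U_\alpha^E$ with $(E,\dot U^E_\alpha)\in H$.

Suppose that $(E,\dot U),(E',\dot U')\in H$ and $E\subseteq E'$. Over the space of a common extension it is forced that both ultrafilters lie in a third one, and hence that $\dot U\subseteq\dot U'$. By Proposition 2.3, $W_{E'}$ already forces this inclusion. This gives requirement (1), and it shows that the choice of $\dot U^E_\alpha$ does not affect its value. Requirement (2) holds by the choice of $H$.

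*The generic filters.* Let $\mathscr F$ be the collection of finite $F\subseteq\alpha$ for which $F^+=F\cup\{\alpha\}$ is good. Its members are good, and it is cofinal among the finite subsets of $\alpha$. Write $\pi$ for any of the projections $W_{F^+}\to W_F$.

Let $\mathbb Q$ consist of the pairs $(F,T)$, where $F\in\mathscr F$, $T\subseteq W_{F^+}$ is open, and $\pi[T]\in G_F$. Put $(F',T')\le(F,T)$ if $F\subseteq F'$ and $T'$ is included in the preimage of $T$. If $F\subseteq F'$ are in $\mathscr F$ and $T'$ is the full preimage of an open set $T$, then by (3) we have $(F,T)\in\mathbb Q$ iff $(F',T')\in\mathbb Q$. In particular the first coordinate of a condition can always be enlarged.

The forcing $\mathbb Q$ is $\sigma$-centred. For $s\in\omega^{<\omega}$ let $T_s$ be the section of $T$ obtained by fixing the coordinate $\alpha$ at $s$. It is open, since slice maps are continuous. As $\pi[T]=\bigcup_sT_s$, each condition has $T_s\in G_F$ for some $s$. Given finitely many conditions with the same $s$, pull them back to a common $F\in\mathscr F$ and intersect. The section of the result at $s$ is in $G_F$, so we have a common extension.

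We need two kinds of dense sets.

(a) Let $F\in\mathscr F$, and let $D\in M$ be dense in the forcing $W_{F^+}$. The conditions $(F',T'')$ such that $F'\supseteq F$ and $T''$ is included in the preimage of a member of $D$ are dense in $\mathbb Q$.

To see this, fix $(F',T')$ with $F'\supseteq F$. For each nonempty open $O\subseteq\pi[T']$, the set $T'\cap\pi^{-1}O$ is nonempty and open. By Proposition 2.3 it has a nonempty open subset $T''$ included in the preimage of a member of $D$. The resulting sets $\pi[T'']$ are thus dense below $\pi[T']$, and one of them is in $G_{F'}$. Note that $F'$ was not enlarged.

(b) Let $F\in\mathscr F$ and $r\in R$, and let $\dot x$ be a $W_{F^+}$-name for a real. The conditions $(F',T')$ such that $F'\supseteq F$ and $T'$ forces $\dot x(n)=1-r(n)$ for some $n$ are dense.

For suppose that $(F',T')$, with $F'\supseteq F$, has no such extension. By the argument for (a), $r(n)=i$ holds iff some open $T''\subseteq T'$ with $\pi[T'']\in G_{F'}$ forces $\dot x(n)=i$. Then $r\in M[G_{F'}]$, contrary to (4).

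Altogether these are fewer than $\mathfrak c$ dense sets. Let $\Gamma\subseteq\mathbb Q$ be a filter meeting them, and put
$$G_{F^+}=\{T\mid(F,T)\in\Gamma\}.$$
This is a filter, it is $M$-generic by (a), and it satisfies (4) by (b).

The filter which $G_{F^+}$ induces on $W_F$ is included in $G_F$. For $E\subseteq F$ in $\mathscr F$, the one it induces on $W_{E^+}$ is included in $G_{E^+}$. An inclusion between generic filters is an equality, so (3) follows.

Finally, $E\cup\{\alpha\}$ is good for each $E\in\mathscr L_\alpha$. The statement about $B_\alpha$ now follows from Lemma 2.4. ∎

### 2.4 The family is proper

*Proof of Theorem 2.1.* Consider the triples $(J,a,\langle D_n\rangle_{n\in\omega})$, where $J\subseteq\mathfrak c$ is countable, $a\in[J]^{<\omega}\times M$, and each $D_n\subseteq[J]^{<\omega}\times M$. There are $\mathfrak c$ of them. List them in order type $\mathfrak c$, each $\mathfrak c$ times.

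We build a system of length $\mathfrak c$, starting from the empty one and taking unions at limits. At stage $\alpha$ we apply Proposition 2.6 to the $\alpha$th triple if it satisfies the hypotheses, and otherwise to any triple that does. Every countable subset of $\mathfrak c$ is bounded, so the final system has the following property.

$(*)$ For every countable initial $J$, every $a\in\mathbb A_J$ and every countable collection of dense subsets of $\mathbb A_J$, there are a filter $H\ni a$ meeting these sets and an index $k$ such that $B_k$ is a pseudo-intersection of $\dot U^{G_E}$ for all $(E,\dot U)\in H$.

Put
$$\mathscr X=\bigcup\{\mathscr P(\omega)\cap M[G_F]\mid F\text{ good}\}.$$
The union is directed, so $\mathscr X$ is arithmetically closed. It contains the reals of $M$ and every $B_k$, and it is disjoint from $R$.

There are $\mathfrak c$ indices $k$ with $J_k=\emptyset$. If $i\ne k$ are two of them, then $\{i,k\}$ is good. The sets
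$$\{w\mid\operatorname{ran}w_i\cap\operatorname{ran}w_k\subseteq m\},\qquad m\in\omega,$$
cover $W_{\{i,k\}}$, and they are open because the ultrafilters are nonprincipal. One of them is in $G_{\{i,k\}}$, so $B_i\cap B_k$ is finite. Hence $|\mathscr X|=\mathfrak c$.

Let $N\prec H(\theta)$ be countable and contain $M$ and the system. Then $J=N\cap\mathfrak c$ is initial, and $M[G_E]\subseteq N$ for every good $E\subseteq J$. For a dense $D\subseteq\mathbb P_{\mathscr X}$ in $N$ put
$$D^*=\{(E,\dot U)\in\mathbb A_J\mid\dot U^{G_E}\cap D\ne\emptyset\}.$$

We claim that $D^*$ is dense in $\mathbb A_J$. Let $(E,\dot U)\in\mathbb A_J$ and $U=\dot U^{G_E}$. By $(*)$, $U$ has a pseudo-intersection in $\mathscr X$, and so it has one in $D$. By elementarity there are a pseudo-intersection $C\in D$ of $U$ and a good $E'$ with $E\subseteq E'\subseteq J$ and $C\in M[G_{E'}]$.

In $M[G_{E'}]$, extend $U\cup\{C\}$ to an ultrafilter $U'$. Some member of $G_{E'}$ forces that a name for $U'$ is an ultrafilter extending $\dot U$. By mixing, we get a name $\dot U'$ for $U'$ for which all of $W_{E'}$ forces this. Then $(E',\dot U')\le(E,\dot U)$ belongs to $D^*$, which proves the claim.

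Now let $A\in\mathbb P_{\mathscr X}\cap N$. By elementarity $A\in M[G_E]$ for some good $E\subseteq J$. So there is $a=(E,\dot U)\in\mathbb A_J$ with $A\in\dot U^{G_E}$. Apply $(*)$ to $J$, $a$ and the countably many sets $D^*$. The resulting $B_k$ lies below $A$, and below a member of $D\cap N$ for each dense $D\in N$. Thus $\mathscr X$ is totally proper. ∎

Taking $R$ nonempty answers the PFA form of the first question, and also the second question.

**Corollary 2.7.** *If Martin's axiom holds and $\mathfrak c=\aleph_2$, in particular if PFA holds, then there is a proper family of cardinality $\aleph_2$ other than $\mathscr P(\omega)$.* ∎

**Question 2.8.** Can the hypothesis $\mathfrak p=\mathfrak c$ be removed if we ask only for an uncountable proper family other than $\mathscr P(\omega)$?

## 3 Small families

We now show that under PFA the family of Corollary 2.7 is as small as an uncountable proper family can be.

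**Theorem 3.1.** *Assume PFA. If $\mathscr X$ is arithmetically closed and $|\mathscr X|=\aleph_1$, then forcing with $\mathbb P_{\mathscr X}$ collapses $\aleph_1$.*

### 3.1 An auxiliary forcing

Write $\mathscr X$ as the union of a continuous increasing sequence $\langle\mathscr X_\delta\mid\delta<\omega_1\rangle$ of countable sets. Call $C\in\mathbb P_{\mathscr X}$ *$\delta$-thin* if $K(A,C)\cap\mathscr X$ is countable for every infinite $A\in\mathscr X_\delta$.

An *entry* is a tuple $(N,A,x,n)$. Here $N\prec H(\omega_2)$ is countable and contains the sequence, $A\in\mathbb P_{\mathscr X}\cap N$, $x\in\mathscr X\setminus N$, and $n\in\omega$. A *promise* is a triple $(\delta,C,n)$ where $C$ is $\delta$-thin and $n\in\omega$.

**Definition 3.2.** The forcing $\mathbb S$ consists of the finite sets $q$ of entries and promises such that:

1. of any two distinct entries in $q$, one belongs to the model of the other;
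2. if $(N,A,x,n)$ and $(\delta,C,n)$ are in $q$, and $A,x\in\mathscr X_\delta$, then $A[x]\cap C$ is finite.

It is ordered by reverse inclusion.

**Proposition 3.3.** *$\mathbb S$ is proper.*

*Proof.* Let $N^*\prec H(\theta)$ be countable and contain $\mathbb S$ and the sequence. Put $N=N^*\cap H(\omega_2)$ and $\delta_N=N\cap\omega_1$, so that $N\cap\mathscr X=\mathscr X_{\delta_N}$. Given $p\in\mathbb S\cap N^*$, add to it any entry with model $N$. The result $p^+$ is a condition, since every promise of $p$ has $\mathscr X_\delta\subseteq N$.

We show that $p^+$ is generic over $N^*$. Let $D\in N^*$ be dense and open, and let $q\le p^+$ be in $D$. We must find $q'\in D\cap N^*$ compatible with $q$.

Let $q_0$ be the set of entries of $q$ which lie in $N$. List the others as $(N_i,A_i,x_i,n_i)$, $1\le i\le l$, with $N_1=N$ and with each entry belonging to all later models. Fix $\gamma<\delta_N$ such that every promise of $q$ has $\delta\le\gamma$ or $\delta\ge\delta_N$.

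Let $\mathscr T_l$ be the set of tuples $(A'_1,x'_1,\dots,A'_l,x'_l)$ such that no $x'_i$ is in $\mathscr X_\gamma$, and such that the entries of some $q'\in D$ are those of $q_0$ together with $l$ entries of the form $(N'_i,A'_i,x'_i,n'_i)$. For $i<l$ put
$$\mathscr T_i=\{t\mid\text{for some $A$, uncountably many $x$ have }t^\frown(A,x)\in\mathscr T_{i+1}\}.$$
All these sets belong to $N^*$ and to $H(\omega_2)$, and hence to $N$.

By downward induction, $t_i=(A_1,x_1,\dots,A_i,x_i)$ is in $\mathscr T_i$. For $i=l$ this is witnessed by $q$. For $i<l$, the set $\{x\mid t_i{}^\frown(A_{i+1},x)\in\mathscr T_{i+1}\}$ belongs to $N_{i+1}$ and contains $x_{i+1}\notin N_{i+1}$, so it is uncountable. In particular the empty tuple is in $\mathscr T_0$.

Suppose that $t'_i\in\mathscr T_i\cap N$ has been chosen, with $i<l$. Pick $A'\in N$ for which
$$Z=\{x\mid t'_i{}^\frown(A',x)\in\mathscr T_{i+1}\}$$
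is uncountable. Let $K$ be the union of the sets $K(A',C)$ over the promises $(\delta,C,n)\in q$ with $\delta\ge\delta_N$. Then $K$ is closed, and $K\cap\mathscr X$ is countable by thinness. So some basic open subset of $2^\omega$ meets $Z$ and misses $K$. Since $Z\in N$, it contains a point $x'\in Z\cap N$. Put $t'_{i+1}=t'_i{}^\frown(A',x')$.

Let $q'\in D\cap N^*$ witness that $t'_l\in\mathscr T_l$. We check that $q\cup q'$ is a condition. Clause (1) holds because $q_0\subseteq q'\subseteq N$. For clause (2) there are three cases.

- A promise of $q'$ has $\delta<\delta_N$, so it does not concern the entries of $q$ outside $q_0$.
- A promise of $q$ with $\delta\le\gamma$ does not concern the entries of $q'$ outside $q_0$.
- A promise of $q$ with $\delta\ge\delta_N$ is kept by those entries, by the choice of the points $x'$ and Lemma 1.2(2). ∎

### 3.2 No piecewise proper family is large

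*Proof of Theorem 3.1.* For $A\in\mathbb P_{\mathscr X}$ and $n\in\omega$, the conditions containing an entry of the form $(N,A,x,n)$ are dense in $\mathbb S$: choose $N$ containing $A$ and the given condition. For each $\delta$ and each $\delta$-thin $C$, the conditions containing a promise $(\delta,C,n)$ for some $n$ are dense: choose $n$ occurring in no entry.

By PFA there is a filter $\Gamma$ meeting these $\aleph_1$ dense sets. Let $E_n$ be the set of pairs $(A,x)$ such that some entry $(N,A,x,n)$ occurs in $\Gamma$. Then $\{A[x]\mid(A,x)\in E_n\}$ is dense in $\mathbb P_{\mathscr X}$ for each $n$.

Suppose that $\aleph_1$ is preserved by a generic $G\subseteq\mathbb P_{\mathscr X}$. Closing off in the extension, we find $\delta<\omega_1$ such that:

- $G$ meets $D_A\cap\mathscr X_\delta$ for each infinite $A\in\mathscr X_\delta$;
- for each $n$ there is $(A,x)\in E_n$ with $A,x\in\mathscr X_\delta$ and $A[x]\in G$.

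Let $B$ force this for a particular $\delta$. By the first item and Lemma 1.3, $B$ is $\delta$-thin, so some promise $(\delta,B,n)$ occurs in $\Gamma$. But then $B$ is incompatible with every $A[x]$ such that $(A,x)\in E_n$ and $A,x\in\mathscr X_\delta$. This contradicts the second item. ∎

**Corollary 3.4.** *Assume PFA. The cardinalities of the proper families other than $\mathscr P(\omega)$ are exactly $\aleph_0$ and $\aleph_2$. No family of cardinality $\aleph_2$ is piecewise proper.*

*Proof.* Proper forcing preserves $\aleph_1$, so the first statement follows from Corollary 2.7 and Theorem 3.1. A piecewise proper family is then the union of a chain of countable sets, and so has cardinality at most $\aleph_1$. ∎

This answers the third question. Of the two halves of Gitman's theorem, the one on proper families has nontrivial instances of cardinality $\aleph_2$. The one on piecewise proper families applies only where the theorem of Knight and Nadel already does.

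## 4 Strategic closure

Consider the game in which players I and II, with I beginning, alternately choose the terms of a descending $\omega$-sequence in $\mathbb P_{\mathscr X}$. Player II wins if the sequence has a lower bound. The forcing is *strategically $\omega$-closed* if II has a winning strategy, and *countably closed* if every descending $\omega$-sequence has a lower bound. The following theorem of ZFC answers the fourth question.

**Theorem 4.1.** *For a Turing ideal $\mathscr X$ the following are equivalent.*

1. *$\mathbb P_{\mathscr X}$ is strategically $\omega$-closed.*
2. *Every countable subset of $\mathscr X$ has a $\le_T$-upper bound in $\mathscr X$, and every real is recursive in the jump of a member of $\mathscr X$.*
3. *$\mathbb P_{\mathscr X}$ is countably closed.*

*Proof.* Clearly (3) implies (1).

Assume (1), and fix a winning strategy. Let $Y_0,Y_1,\dots\in\mathscr X$, and let $r$ be any real. We run two plays against the strategy, numbered $0$ and $1$. Put $C_0=C_1=\omega$. Given $C_n$ and $C_{n+1}$, let
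$$x_n=\langle r(n)\rangle^\frown(C_{n+1}\oplus Y_n)\in\mathscr X.$$
Player I makes the move $C_n[x_n]$ in play $n\bmod2$, and $C_{n+2}$ is the reply. The move is legal, since for $n\ge2$ the set $C_n$ is the last reply in that play.

Let $B_0,B_1\in\mathbb P_{\mathscr X}$ be lower bounds for the two plays, and put $Z=B_0\oplus B_1$. By Lemma 1.2(3),
$$K(C_n,B_{n\bmod2})=\{x_n\}\quad\text{and}\quad x_n\le_TC_n\oplus Z.$$
By induction, every $C_n$, $x_n$ and $Y_n$ is recursive in $Z$. This gives the first half of (2).

Moreover $(x_0,\dots,x_n)$ is the only sequence of $Z$-recursive reals such that $x_m\in K(C_m,B_{m\bmod2})$ for all $m\le n$, where $C_0=\omega$ and $C_{m+1}$ is read off from $x_m$. Expressed in terms of a finite list of indices, this condition is arithmetic in $Z$, uniformly in $n$. Hence $r$ is arithmetic in $Z$.

It remains to reduce the number of jumps to one. By iteration, it is enough to find for each $Y\in\mathscr X$ some $B\in\mathscr X$ with $Y''\le_T(Y\oplus B)'$.

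List the total $Y$-recursive functions as $f_0,f_1,\dots$. In a new play, let the $n$th move of I be a subset of the previous move in which any two elements $a<a'$ satisfy $a'>\max_{i\le2a}f_n(i)$. There is such a subset in $\mathbb P_{\mathscr X}$. If $B=\{b_0<b_1<\cdots\}$ is a lower bound for the play, then for each $n$ we have $b_j>f_n(j)$ for all large $j$.

Martin's theorem [Mar66], relativised, says that if $Y\oplus B$ computes a function eventually dominating every total $Y$-recursive function, then $Y''\le_T(Y\oplus B)'$. This proves (2).

Assume (2), and let $A_0,A_1,\dots$ be descending in $\mathbb P_{\mathscr X}$. Choose $Z\in\mathscr X$ computing every $A_n$, and let $e(n)$ be a $Z$-index for $A_n$. Choose $Y\in\mathscr X$ with $e\le_TY'$. By the limit lemma, $e(n)=\lim_te(n,t)$ for some $Y$-recursive function $e(n,t)$.

Define $b_0<b_1<\cdots$ as follows. To find $b_j$, search for $t\ge j$ and for $b$ above the earlier values such that, for every $n\le j$, program $e(n,t)$ with oracle $Z$ accepts $b$ within $t$ steps. The search ends, because $A_0\cap\dots\cap A_j$ is infinite.

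For fixed $n$ and large $j$, every $t\ge j$ has $e(n,t)=e(n)$, and so $b_j\in A_n$. Thus $\{b_j\mid j\in\omega\}$ is a lower bound recursive in $Z\oplus Y$. ∎

**Corollary 4.2.** *The only arithmetically closed family $\mathscr X$ for which $\mathbb P_{\mathscr X}$ is strategically $\omega$-closed is $\mathscr P(\omega)$.* ∎

For countable closure this corollary is in [Git08]. It shows that, for nonempty $R$, total properness in Theorem 2.1 cannot be improved to strategic closure.
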